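# A short proof of the strong-field asymptotics of the positive eigenvalues of the Dirac bag model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbaroux, Le Treust, Raymond and Stockmeyer determined the asymptotics of the exponentially small positive eigenvalues of the planar magnetic Dirac operator with the infinite-mass boundary condition. We give a short proof of their theorem, for every eigenvalue and with the exact constant, by working with the inverse operator. Green's formula and Weyl's inequality reduce the $k$-th eigenvalue to the smallest eigenvalue of a $k\times k$ Gram matrix. The proof uses no nonlinear min-max principle and no semiclassical elliptic estimate. It also allows sign-changing fields and gives a complete asymptotic expansion for smooth fields.

## 1. The theorem

Identify $\mathbb R^2$ with $\mathbb C$. Let $\Omega$ be a bounded, simply connected domain with $C^2$ boundary and outward unit normal $n=n_1+in_2$. Let $B\in W^{1,\infty}(\Omega)$ be real, and let $\phi$ solve
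$$\Delta\phi=B\ \text{ in }\Omega,\qquad \phi=0\ \text{ on }\partial\Omega .$$
Then $\phi\in C^1(\overline\Omega)\cap C^2(\Omega)$ [11, Theorems 4.3 and 9.15]. Put $\mathbf A=(-\partial_2\phi,\partial_1\phi)$. For $h>0$, the Dirac bag operator $D_h=\sigma\cdot(-ih\nabla-\mathbf A)$ in $L^2(\Omega;\mathbb C^2)$ is
$$
D_h\begin{pmatrix}u\\ v\end{pmatrix}
=-2i\begin{pmatrix}h\,\partial_z v-(\partial_z\phi)\,v\\ h\,\partial_{\bar z}u+(\partial_{\bar z}\phi)\,u\end{pmatrix},
$$
with domain
$$
\mathcal D=\{(u,v)\in H^1(\Omega;\mathbb C^2): v=inu\text{ on }\partial\Omega\}.
$$
It is self-adjoint with discrete spectrum (see Section 3). Let $\lambda_1^+(h)\le\lambda_2^+(h)\le\cdots$ be its positive eigenvalues, counted with multiplicity.

Put $S=-\min_{\overline\Omega}\phi$. We make two assumptions.

* **(H1)** The minimum of $\phi$ is attained at a single point of $\Omega$, which we take as the origin. The quadratic form $Q(y)=\operatorname{Hess}_0\phi\,(y,y)$ is positive definite.
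* **(H2)** $\max_{\overline\Omega}\phi<S$.

If $B>0$, then (H2) is automatic, because the maximum principle gives $\max\phi=0<S$.

Let $\mathcal H$ be the Hardy space of $\Omega$, with inner product $\langle w,u\rangle_{\mathcal H}=\int_{\partial\Omega}\bar w u\,ds$. Let $\mathcal H_j$ be the subspace of functions vanishing to order at least $j$ at $0$. For $j\ge0$ define
$$
a_j=\operatorname{dist}_{\mathcal H}\big(z^j,\mathcal H_{j+1}\big),\qquad
b_j=\operatorname{dist}_{L^2(\mathbb C,\,e^{-Q})}\big(z^j,\operatorname{span}\{z^i:0\le i<j\}\big).
$$

**Theorem 1.** *Assume (H1) and (H2). For every $k\ge1$, as $h\to0$,*
$$
\lambda_k^+(h)=C_k\,h^{1-k}e^{-2S/h}\,(1+o(1)),\qquad C_k=\frac{a_{k-1}^2}{b_{k-1}^2}.
$$

For $\inf B>0$ this is the main theorem of Barbaroux, Le Treust, Raymond and Stockmeyer [1] (Theorem 1.11 in the arXiv version), with the same regularity assumptions and the same constant $C_k(B,\Omega)$. That paper also contains separate results on the negative spectrum, which we do not treat.

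The same method gives a refinement.

**Theorem 2.** *Assume also that $B$ is $C^\infty$ near $0$. For each $k\ge1$ there are real numbers $c_{k,m}$ such that, for every $L\ge0$,*
$$
\lambda_k^+(h)=C_k\,h^{1-k}e^{-2S/h}\Big(1+\sum_{m=1}^{L}c_{k,m}h^m+O(h^{L+1})\Big).
$$

## 2. Previous work and what is new

The proof in [1] has three parts.

1. It establishes a nonlinear min-max principle on the sum of $H^1(\Omega)$ and a magnetic Hardy space. This uses a quadratic operator pencil, an isomorphism of kernels and an induction on multiplicities [1, §2]. The principle for the first eigenvalue without a field is due to [3].
2. It shows that the minimizers are close to the magnetic Hardy space [1, §3.2]. This rests on the semiclassical elliptic estimates for magnetic Cauchy–Riemann operators in [2, Theorem 4.6].
3. It treats the resulting Hardy space problem by separate upper and lower bounds [1, §3.1].

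Le Treust, Raymond and Royer [4] extended the theorem to curved strips by the same scheme, and evaluated the constants in closed form. Lotoreichik and Morin [5] applied the theorem and the nonlinear principle to shape optimization. I know of no earlier proof that avoids this scheme.

**What is new.** Parts 1 and 2 are replaced by one operator-norm estimate for $D_h^{-1}$, namely (5) below. It follows from an integration by parts and a pointwise bound on a $2\times2$ matrix. Part 3 is replaced by the limit of one $k\times k$ matrix, which gives the upper and lower bounds together. No result of [1]–[5] is used. To my knowledge, Theorem 2 and the weakening of $\inf B>0$ to (H2) are also new.

**Borrowed ideas.** The role of the Hardy space and the rescaling at the minimum come from [1, 2], and a Taylor expansion adapted to the Hardy space appears in [4]. The factorization (4) goes back to Aharonov and Casher [6] and is also used in [1, 2]. It was applied to Green functions on a disc in [7, §5.3]. Diagonally scaled matrices like the one in Step 4 are familiar from the flat limit of kernel matrices [8].

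## 3. Standard facts

We use three facts, none of which involves the semiclassical limit.

**(F1) Self-adjointness.** The free operator $D(u,v)=(-2i\partial_zv,\,-2i\partial_{\bar z}u)$ is self-adjoint on $\mathcal D$ [9, Theorem 1.1].

As in [1], this is needed to define the eigenvalues. Since $\mathcal D\subset H^1$, the resolvent of $D$ is compact. The operator $D_h$ is a bounded symmetric perturbation of $hD$, so it too is self-adjoint with compact resolvent. It is unbounded above, as one sees by testing on $e^{itx_1}(\chi,\chi)$ with $\chi\in C_c^\infty(\Omega)$ and $t\to+\infty$.

**(F2) The Hardy space.** The space $\mathcal H$ is a Hilbert space in which the polynomials are dense. Its elements are the Cauchy integrals of their boundary values [10, §§10.1–10.3].

A holomorphic $u\in H^1(\Omega)$ belongs to $\mathcal H$, and its boundary value is its Sobolev trace. Indeed, by the trace theorem, the restrictions of $u$ to the inner parallel curves of $\partial\Omega$ are bounded in $L^2$ and converge to that trace.

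**(F3) Weyl's inequality.** For a compact self-adjoint operator $T$, let $\mu_k(T)$ be its $k$-th largest positive eigenvalue, or $0$ if there are fewer than $k$. Then
$$|\mu_k(T)-\mu_k(T')|\le\|T-T'\|.$$

## 4. Proof of Theorem 1

Since $\phi(z)+S=\frac12Q(z)+o(|z|^2)$, we can fix a closed disc $U\subset\Omega$ centred at $0$ on which $\phi+S\ge Q/4$. Put
$$\rho=\mathbf 1_U\,e^{-(\phi+S)/h}.$$
Then, for every $y\in\mathbb C$,
$$
\rho(\sqrt h\,y)^2\le e^{-Q(y)/2},\qquad \lim_{h\to0}\rho(\sqrt h\,y)^2= e^{-Q(y)}. \tag{1}
$$

Cauchy's formula gives $\sup_U|w|\le K_0\|w\|_{\mathcal H}$ for $w\in\mathcal H$. In particular each $\mathcal H_j$ is closed, so $a_j>0$. The maximum principle applied to $w/z^j$ then gives constants $K_j$ such that
$$
|w(z)|\le K_j|z|^j\|w\|_{\mathcal H}\qquad(w\in\mathcal H_j,\ z\in U). \tag{2}
$$
Define a bounded operator
$$J:\mathcal H\to L^2(\Omega;\mathbb C^2),\qquad Jw=(\rho w,0).$$

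### Step 1. Green's formula for the free operator

Suppose that $(u,v)\in\mathcal D$ and $D(u,v)=(f,0)$. Then $u$ is holomorphic, so $u\in\mathcal H$. For a polynomial $w$ in $z$ we have $\partial_z\bar w=0$. The divergence theorem and the boundary condition $v=inu$ give
$$
\int_\Omega\bar w f=-2i\int_\Omega\partial_z(\bar w v)=-i\int_{\partial\Omega}\bar w\,\bar n\,v\,ds=\langle w,u\rangle_{\mathcal H}. \tag{3}
$$

If $f=0$, then $u=0$ by (3) and the density of polynomials. In that case $\bar v$ is holomorphic with zero trace, so $v=0$. Thus $D$ is injective, and by (F1) it has a compact self-adjoint inverse.

### Step 2. The magnetic inverse is close to a multiple of $JJ^*$

Let $M=\operatorname{diag}(e^{-\phi/h},e^{\phi/h})$. Since $\phi\in C^1(\overline\Omega)$ vanishes on $\partial\Omega$, multiplication by $M$ maps $\mathcal D$ bijectively onto itself. The product rule gives $MD_hM=hD$. Hence
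$$
hD_h^{-1}=MD^{-1}M. \tag{4}
$$

By (H1) and (H2),
$$c:=\min\Big\{\inf_{\Omega\setminus U}(\phi+S),\ S-\max_{\overline\Omega}\phi\Big\}>0.$$
The two multiplication operators
$$e^{-S/h}M=\operatorname{diag}\big(e^{-(\phi+S)/h},\,e^{-(S-\phi)/h}\big),\qquad R=\operatorname{diag}(\rho,0)$$
have norm at most $1$, and their difference has norm at most $e^{-c/h}$. By (4),
$$\big\|he^{-2S/h}D_h^{-1}-RD^{-1}R\big\|\le2\|D^{-1}\|e^{-c/h}.$$

We claim that $RD^{-1}R=JJ^*$. Given $\psi=(f,g)\in L^2(\Omega;\mathbb C^2)$, put $(u,v)=D^{-1}R\psi=D^{-1}(\rho f,0)$. By (3), for every polynomial $w$,
$$\langle w,u\rangle_{\mathcal H}=\int_\Omega\bar w\rho f=\langle Jw,\psi\rangle .$$
By density, $u=J^*\psi$. Therefore $RD^{-1}R\psi=(\rho u,0)=JJ^*\psi$, as claimed. We have proved
$$
\big\|he^{-2S/h}D_h^{-1}-JJ^*\big\|\le2\|D^{-1}\|e^{-c/h}. \tag{5}
$$

### Step 3. Reduction to a matrix

Let $P_j$ be the orthogonal projection of $\mathcal H$ onto $\mathcal H_j$, and put
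$$e_j=\frac{z^j-P_{j+1}z^j}{a_j}.$$
This unit vector does not depend on $h$, and it spans the one-dimensional space $\mathcal H_j\ominus\mathcal H_{j+1}$. So $e_0,\dots,e_{N-1}$ is an orthonormal basis of $\mathcal H_N^\perp$, and
$$
a_je_j(z)=z^j+O(|z|^{j+1})\qquad(z\to0). \tag{6}
$$

Fix $N\ge k$ and write $JJ^*=J(1-P_N)J^*+JP_NJ^*$. By (1) and (2),
$$
\|JP_NJ^*\|=\|JP_N\|^2\le K_N^2\int_{\mathbb C}|z|^{2N}e^{-Q(z)/(2h)}\,d^2z=O(h^{N+1}).
$$
The other term is $TT^*$, where $T$ is the restriction of $J$ to $\mathcal H_N^\perp$. It has the same nonzero eigenvalues, with multiplicity, as $T^*T$. The matrix of $T^*T$ is the positive definite Gram matrix
$$
G_N=\Big(\int_U\rho^2\,\bar e_i\,e_j\Big)_{0\le i,j<N}.
$$
Since $\mu_k(D_h^{-1})=1/\lambda_k^+(h)$, estimate (5) and Weyl's inequality give
$$
\frac{he^{-2S/h}}{\lambda_k^+(h)}=\mu_k(G_N)+O(h^{N+1}). \tag{7}
$$

### Step 4. The limit of the matrix

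Take $N=k$. Then $\mu_k(G_k)$ is the smallest eigenvalue of $G_k$, so it equals $\|G_k^{-1}\|^{-1}$.

By (6) and (2), the function $a_jh^{-j/2}e_j(\sqrt h\,y)$ tends to $y^j$, and it is bounded by $a_jK_j|y|^j$ when $\sqrt h\,y\in U$. Substitute $z=\sqrt h\,y$ in the entries of $G_k$. By (1) and dominated convergence,
$$
(\Gamma_h)_{ij}:=a_ia_j\,h^{-1-(i+j)/2}\,(G_k)_{ij}\ \longrightarrow\ \Gamma_{ij}:=\int_{\mathbb C}\bar y^{\,i}y^je^{-Q(y)}\,d^2y .
$$

The matrix $\Gamma$ is the Gram matrix of $1,y,\dots,y^{k-1}$ in $L^2(\mathbb C,e^{-Q})$. By Gram–Schmidt, its leading principal minor of size $m$ is $b_0^2\cdots b_{m-1}^2>0$. Hence $\Gamma_h^{-1}\to\Gamma^{-1}$, and Cramer's rule gives $(\Gamma^{-1})_{k-1,k-1}=b_{k-1}^{-2}$.

Inverting the diagonal scaling, we get
$$
h^k(G_k^{-1})_{ij}=a_ia_j\,h^{\,k-1-(i+j)/2}\,(\Gamma_h^{-1})_{ij}\qquad(0\le i,j\le k-1).
$$
The exponent of $h$ on the right is positive unless $i=j=k-1$. Therefore
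$$h^kG_k^{-1}\longrightarrow\operatorname{diag}(0,\dots,0,C_k).$$
Taking norms gives $\mu_k(G_k)=C_k^{-1}h^k(1+o(1))$. By (7),
$$
\frac{he^{-2S/h}}{\lambda_k^+(h)}=\frac{h^k}{C_k}\,(1+o(1)),
$$
which is Theorem 1. $\qquad\blacksquare$

## 5. Proof of Theorem 2

Take $N=k+L$ in (7). The function $\phi$ is now smooth near $0$. By Laplace's method [13, Chapter IX], each entry of $G_N$ has an asymptotic expansion in integer powers of $h$. (After the substitution $z=\sqrt h\,y$, the coefficients of the half-integer powers are integrals of odd functions, so they vanish.) Thus
$$G_N=F(h)+O(h^{N+1}),$$
where $F$ is a polynomial with Hermitian matrix coefficients.

By Rellich's theorem [12, Theorem II.6.1], the eigenvalues of $F(h)$ can be labelled so that they are real-analytic near $h=0$. Two such functions either coincide or differ for all small $h>0$. So the $k$-th largest eigenvalue of $F(h)$ equals one fixed analytic function for all small $h>0$.

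By (7) and Weyl's inequality for Hermitian matrices, there is therefore a real polynomial $p$ with
$$
\frac{he^{-2S/h}}{\lambda_k^+(h)}=p(h)+O(h^{k+L+1}).
$$
By Theorem 1, the lowest term of $p$ is $h^k/C_k$. Taking reciprocals gives the expansion. Its coefficients do not depend on $L$, because asymptotic expansions are unique. $\qquad\blacksquare$

## 6. Two remarks

**Sign-changing fields.** On the unit disc, the field $B=8-16|z|^2$ changes sign and has total flux zero. Its potential $\phi=-(1-|z|^2)^2$ satisfies (H1) and (H2), so both theorems apply.

**Other boundary conditions.** Replace $v=inu$ by $v=i\gamma nu$, where $\gamma\in C^1(\partial\Omega)$ is positive. Then (F1) still holds by [9, Theorem 1.1], and the only change in (3) is that $ds$ becomes $\gamma\,ds$. Both proofs apply unchanged when $\mathcal H$ carries the equivalent inner product $\int_{\partial\Omega}\bar wu\,\gamma\,ds$. This recovers the statement on positive eigenvalues in [1, Appendix A].
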